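\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}[section]
\newtheorem{lemma}[result]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[result]{Definition}
\newtheorem{remark}[result]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\rmd}{\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Large gaps and a planar obstacle problem]{From Zakharov--Shabat to a planar obstacle problem:\\ large gap asymptotics of inhomogeneous Fredholm determinants}
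\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fredholm determinants of Hankel operators with a unimodular reflection coefficient describe the edge of random matrices, the Kardar--Parisi--Zhang equation and multi-critical fermions. We find their leading large gap asymptotics for a general smooth confining phase, two log-concave weights and any thinning parameter. The answer is always the energy of an obstacle problem in the complex plane of the Zakharov--Shabat spectral parameter. For Fermi weights this energy bounds the determinant with no error term. We solve the obstacle problem attached to the integro-differential Painlev\'e II hierarchy and obtain the lower tail of multi-critical fermions of every order, uniformly in the temperature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many exactly solvable models of statistical mechanics lead to a determinant of the form
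\begin{equation}\label{eq:det}
\Det(I-\sigma K_s)_{L^2(\R)},\qquad K_s(x,y)=\int_0^\infty A(x+t+s)A(y+t+s)\,\rmd t .
\end{equation}
The Airy function gives the Tracy--Widom distribution \cite{TW} when $\sigma$ is the projector onto $\R_+$, and the droplet solution of the Kardar--Parisi--Zhang (KPZ) equation \cite{ACQ} when $\sigma$ is a Fermi factor. Higher Airy functions describe multi-critical fermions and random partitions \cite{LMS,BBW}. Krajenbrink \cite{K} showed that one integro-differential hierarchy governs \eqref{eq:det} for all $A$, and identified the Fourier transform of $A$ with the reflection coefficient of the Zakharov--Shabat system. He asked whether large deviation estimates could be made equally universal. He also proposed to study the determinant with two weights, one on each side of $A$.

For integrable $A$ with reflection coefficient of modulus less than one, the Akhiezer--Kac theorem of Bothner \cite{B} gives such a general answer. The examples above, and the orthogonality condition imposed in \cite{K}, correspond instead to total reflection. There the asymptotics have been found one kernel at a time. For the Airy kernel, the KPZ lower tail was predicted in \cite{SMP,CGKLT}, proved by Tsai \cite{T} and refined in \cite{CC,CCR}. Other weights were treated heuristically in \cite{KL}, and large deviations of the Airy process are studied in \cite{Z}. A lattice analogue is solved in \cite{CMR}. For higher Airy kernels the asymptotics are known when $\sigma$ is a multiple of the projector \cite{CCG,XHXZZ}. At positive temperature the hierarchy was constructed in \cite{BCT}, but to our knowledge the lower tail has remained open. All these analyses use a log-gas, a random operator or a Riemann--Hilbert problem with explicit analytic data.

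We give an answer for total reflection which needs none of these structures. It is stated in Result~\ref{res:main}. The phase of the reflection coefficient produces a charge on the real axis of the spectral plane, and each of the two weights produces a charge in one half-plane. The logarithm of the determinant is asymptotic to minus the energy of the obstacle problem for the total charge. Thinning adds an upper obstacle. For multi-critical fermions of order $n$ at inverse temperature $\beta$ we obtain
\begin{equation}\label{eq:intro}
-\log\Det(I-\sigma K_s)\sim\frac{\beta}{2\pi}\int_0^\infty\big(s+\cR(b)\big)_-^2\,\rmd b,\qquad s\to-\infty,\quad\beta|s|\to\infty,
\end{equation}
where $t_\pm=\max(\pm t,0)$ and $\cR$ is an explicit polynomial of degree $2n$. The right side is also a lower bound for the left side at all $s$ and $\beta$. The case $n=1$ is the KPZ rate function.

The proof reads the determinant as the angle between two spaces of analytic functions and then changes the metric. Its central identity is a relative of the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO}. The idea of spreading a weight over a half-plane is suggested by the Schur expansion of normal matrix models \cite{OS}. Variational limits of inverse scattering determinants go back to Lax and Levermore \cite{LL}.

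\subsection*{Outline}
In Section~\ref{sec:frame} we define the determinants and the obstacle problem and state the general results.

In Section~\ref{sec:PL} we prove them for a dense family of weights. In Section~\ref{sec:gen} we pass to all log-concave weights.

In Section~\ref{sec:multi} we solve the obstacle problem for multi-critical fermions and derive \eqref{eq:intro}.

Appendices~\ref{app:op} and \ref{app:obs} contain the lemmas on operators and on the obstacle problem.

\section{Inhomogeneous Fredholm determinants and an obstacle problem}\label{sec:frame}

We use the Fourier transform $\hat g(p)=\int e^{-\I px}g(x)\,\rmd x$. Functions $f(x)$ and $h(p)$ act on $L^2(\R)$ by multiplication in the corresponding variable, so that
\[
x=\I\partial_p,\qquad e^{\I\theta(p)}\,x\,e^{-\I\theta(p)}=x+\theta'(p).
\]
We write $\jb t=(1+t^2)^{1/2}$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

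The operator with kernel $A(x+y)$ is the reflection $x\mapsto-x$ followed by multiplication by $r=\hat A$. Up to a factor $-\I$, the function $r$ is the reflection coefficient of \cite{K}, and the orthogonality condition says that $|r|=1$. We do not need $A$ to be real. Given two functions $\sigma^\pm$, put
\begin{equation}\label{eq:M}
M=\sigma^+(x)^{1/2}\,r(p)\,\sigma^-(-x)^{1/2},\qquad K=MM^* .
\end{equation}
Then $\Det(I-\gamma K)$ is the two-weight determinant $\Det(I-\gamma\sigma^+A\sigma^-A^*)$ with thinning parameter $\gamma\in[0,1]$. We recover \eqref{eq:det} by taking $\sigma^-=\one_{x>0}$, $\sigma=\gamma\sigma^+$ and replacing $r$ by $re^{\I sp}$.

\begin{definition}[Phases, weights and walls]
A \emph{phase} is a real function $\varphi\in C^3(\R)$ such that, for some $C,\alpha>0$,
\begin{equation}\label{eq:phase}
\varphi'(p)\ge \frac{|p|^\alpha}{C}-C,\qquad|\varphi''|\le C\frac{\jb{\varphi'}}{\jb p},\qquad|\varphi'''|\le C\frac{\jb{\varphi'}}{\jb p^2}.
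\end{equation}
A \emph{weight} is a nondecreasing $\sigma:\R\to[0,1]$ with $\sigma(x)\le Ce^{cx}$ for some $C,c>0$. A \emph{wall} is a convex $v:\R\to[0,\infty]$ which is zero on $(-\infty,0]$ and positive on $(0,\infty)$. We write $v'$ for its right derivative, with $v'=\infty$ where $v=\infty$.

A family of weights $\sigma_\lambda$ with common constants \emph{has wall} $v$ if each $1-\sigma_\lambda$ is log-concave and
\[
v_\lambda(x):=-\lambda^{-1}\log\big(1-\sigma_\lambda(\lambda x)\big)\longrightarrow v(x)\quad\text{for almost every $x$, as }\lambda\to\infty .
\]
\end{definition}

Every real polynomial of odd degree at least three with positive leading coefficient is a phase. Neither analyticity nor parity is required, and $\varphi'$ may have many wells. The Fermi factor $f_\beta(x)=(1+e^{-\beta x})^{-1}$ has wall $\beta x_+$. We allow $\beta=\infty$, which gives the projector $\one_{x>0}$ and the \emph{hard wall}. For $r=e^{\I(p^{2n+1}/(2n+1)+sp)}$, rescaling $p$ turns the limit $s\to-\infty$ into the limit $\lambda=|s|^{1+1/2n}\to\infty$ studied below.

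\begin{definition}[Obstacle problem]
A phase $\varphi$ and two walls $v^\pm$ define a signed measure $\nu$ on the plane by
\[
\int\Psi\,\rmd\nu=\int_\R\rmd p\,\Big[\varphi'(p)\Psi(p,0)+\sum_\pm\int_0^\infty\Psi\big(p,\pm\tfrac12(v^\pm)'(x)\big)\,\rmd x\Big],
\]
with the convention $\Psi(p,\pm\infty)=0$. For $\mu\in[0,\infty]$ we set
\begin{equation}\label{eq:J}
J(\Psi)=-\frac1{2\pi}\int\Psi\,\rmd\nu-\frac1{8\pi}\int_{\R^2}|\nabla\Psi|^2,\qquad S(\mu)=\sup_{\Psi\in C_c^\infty(\R^2),\ 0\le\Psi\le\mu}J(\Psi).
\end{equation}
\end{definition}

By Lemma~\ref{lem:obs}, $S$ is finite, nondecreasing, concave and continuous on $[0,\infty]$. By Lemma~\ref{lem:hankel}, $K$ is trace class. We write its eigenvalues as $1-e^{-\ell_i}$ with $\ell_1\ge\ell_2\ge\dots\ge0$. Our main result is the following.

\begin{result}[Universal large gap law]\label{res:main}
Let $r=e^{\I\lambda\varphi_\lambda}$, where $\varphi_\lambda$ and $\varphi$ are phases with common constants and $\varphi_\lambda'\to\varphi'$ locally uniformly. Let the weights $\sigma^\pm_\lambda$ have walls $v^\pm$. The following limits hold as $\lambda\to\infty$.
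\begin{enumerate}
\item If $\gamma_\lambda\in[0,1]$ and $-\lambda^{-1}\log(1-\gamma_\lambda)\to\mu\in[0,\infty]$, then
\[
-\lambda^{-2}\log\Det(I-\gamma_\lambda K)\longrightarrow S(\mu).
\]
In particular $-\lambda^{-2}\log\Det(I-K)\to S(\infty)$.
\item For every $\mu\in[0,\infty]$, we have $\lambda^{-2}\sum_i\min(\ell_i,\lambda\mu)\to S(\mu)$.
\item Let $\mathfrak n$ be the number of points of the determinantal process with kernel $K$. For $a>0$,
\[
-\lambda^{-2}\log\mathbb P(\mathfrak n\le\lambda a)\longrightarrow\sup_{\mu\ge0}\,\big(S(\mu)-\mu a\big).
\]
\end{enumerate}
\end{result}

At any two temperatures, half of this law holds before taking a limit.

\begin{result}[Exact inequality]\label{res:exact}
Let $r=e^{\I\varphi}$ for a phase $\varphi$, and let $\sigma^\pm=f_{\beta^\pm}$ with $\beta^\pm\in(0,\infty]$. Then $\Det(I-K)\le e^{-S(\infty)}$, where $S$ is computed with the walls $\beta^\pm x_+$.
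\end{result}

We first show that parts (1) and (2) of Result~\ref{res:main} are equivalent and imply (3). For $k=1-e^{-\ell}$, the number $1-\gamma k$ lies between $\max(1-\gamma,1-k)$ and twice this maximum. Hence
\[
-\log(1-\gamma k)\le\min\big(\ell,-\log(1-\gamma)\big)\le-\log(1-\gamma k)+\min(\ell,\log2).
\]
The last term is at most $2k$, and $\Tr K=O(\lambda)$ by Lemma~\ref{lem:hankel}(iii). Moreover, pointwise convergence in (2) is automatically uniform on $[0,\infty]$, since the functions are monotone and $S$ is continuous. This gives the equivalence.

The variable $\mathfrak n$ is a sum of independent Bernoulli variables with means $1-e^{-\ell_i}$. The upper bound on the probability in (3) is Chernoff's inequality applied to $\mathbb E(1-\gamma)^{\mathfrak n}=\Det(I-\gamma K)$. For the lower bound, put $n=\lfloor\lambda a\rfloor$ and apply the uniform version of (2) to
\[
-\log\mathbb P(\mathfrak n\le n)\le\sum_{i>n}\ell_i=\sum_i\min(\ell_i,\ell_{n+1})-n\ell_{n+1}.
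\]

\section{Piecewise linear walls and a sum rule}\label{sec:PL}

Consider a wall
\[
v(x)=\sum_{k=1}^d\beta_k(x-x_k)_+,\qquad0=x_1<\dots<x_d,\quad\beta_k>0,
\]
where only $\beta_d$ may be infinite. Its \emph{model weight} is $\sigma_\lambda=1-1/Z_\lambda$, where
\begin{equation}\label{eq:Z}
Z_\lambda(x)=\sum_{j=0}^d\exp\Big(\sum_{k=1}^j\beta_k(x-\lambda x_k)\Big),\qquad e^{\lambda v(x/\lambda)}\le Z_\lambda(x)\le(d+1)e^{\lambda v(x/\lambda)} .
\end{equation}
For $d=1$ this is the Fermi factor. In this Section $\sigma^\pm$ are model weights, with parameters $d^\pm,\beta_k^\pm,x_k^\pm$.

\subsection{Lines and strips}
Draw the horizontal lines $y=y_j$, $-d^-\le j\le d^+$, where $y_0=0$ and $y_{\pm j}=\pm\frac12(\beta_1^\pm+\dots+\beta_j^\pm)$. The two \emph{outer} lines may be at infinity. The others are called \emph{inner}. On the inner lines $\nu$ has the densities
\[
\nu_0=\varphi',\qquad\nu_{\pm j}=x^\pm_{j+1}-x^\pm_j>0\quad(j\ge1),
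\]
and on a finite outer line its density is infinite. We write $\nu^\lambda$ for the densities with $\varphi_\lambda$ in place of $\varphi$. Strip $k$ lies between the lines $k-1$ and $k$. From now on $\beta_k=2(y_k-y_{k-1})$ and $a_k=f_{\beta_k}^{1/2}$, so that $a_k(x)^2+a_k(-x)^2=1$.

Let $\mathcal H=\bigoplus_jL^2(\R)$, with one copy for each line. To each strip we attach two real functions $\theta_k(p),\tilde\theta_k(p)$ and the operator
\[
R_k:\mathcal H\to L^2(\R),\qquad R_kg=a_k(x)e^{\I\theta_k}g_{k-1}-a_k(-x)e^{\I\tilde\theta_k}g_k .
\]
Then $R_kR_k^*=I$ and $R_kR_l^*=0$ for $|k-l|>1$, while
\begin{equation}\label{eq:Mj}
R_{j+1}R_j^*=-M_j,\qquad M_j=a_{j+1}(x)e^{\I\omega_j}a_j(-x),\qquad\omega_j=\theta_{j+1}-\tilde\theta_j .
\end{equation}
Put $R^+=(R_k)_{k\ge1}$ and $R^-=(R_k)_{k\le0}$, and let $P^\pm$ be the orthogonal projection onto $(\ker R^\pm)^\perp$. We start from the choice
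\[
\theta_k=\tilde\theta_k=\lambda x_k^+p\quad(k\ge1),\qquad\theta_k=\tilde\theta_k=-\lambda\varphi_\lambda-\lambda x^-_{1-k}\,p\quad(k\le0),
\]
for which $\omega_j'=\lambda\nu_j^\lambda$ on every inner line.

\begin{result}[The determinant as an angle]\label{res:angle}
The operators $P^+P^-$ and $M$ have the same nonzero singular values.
\end{result}

\begin{proof}
The equation $R^+g=0$ leaves the components $j<0$ free and imposes
\[
g_j=\exp\Big(\frac12\sum_{k=1}^j\beta_k^+(x-\lambda x_k^+)\Big)g_0,\qquad j\ge0 .
\]
If the last slope is infinite, this means that the outer component vanishes to the left of the last kink and the other components $j\ge0$ vanish to its right. Thus $P^+$ acts only on the components $j\ge0$, and its $(0,0)$ block is $1-1/Z_\lambda^+=\sigma^+(x)$. In the same way $P^-$ acts only on $j\le0$, with $(0,0)$ block $r\sigma^-(-x)\bar r$.

Let $\iota$ be the inclusion of component $0$. The polar decompositions read $P^+\iota=U^+\sigma^+(x)^{1/2}$ and $P^-\iota=U^-r\sigma^-(-x)^{1/2}\bar r$. For every diagonal multiplier $h=(h_j(p))$ we get
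\begin{equation}\label{eq:polar}
P^+hP^-=U^+\,\sigma^+(x)^{1/2}\,h_0r\,\sigma^-(-x)^{1/2}\,\bar r\,(U^-)^* .
\end{equation}
Taking $h=1$ proves the claim.
\end{proof}

\subsection{Dressing by a potential}
A \emph{potential} is a family $V=(V_j)$ of real functions in $C_c^\infty(\R)$, equal to zero on the outer lines. Let $\Psi_V$ be the bounded function which is harmonic in each strip, equals $V_j$ on each finite line and vanishes beyond the outer lines. On the inner lines we define
\[
(\cN V)_j=-\tfrac12\big[\partial_y\Psi_V(\cdot,y_j+0)-\partial_y\Psi_V(\cdot,y_j-0)\big].
\]
With the pairing $(V,W)=\sum_j\int V_jW_j\,\rmd p$ over the inner lines, Green's formula gives
\begin{equation}\label{eq:JV}
J(V):=J(\Psi_V)=-\frac1{2\pi}(V,\nu)-\frac1{4\pi}(V,\cN V).
\end{equation}
The entries of $\cN$ are combinations of the Fourier multipliers $\xi\coth(\beta_k\xi/2)$, $\xi/\sinh(\beta_k\xi/2)$ and $|\xi|$. Therefore $\partial_p^m\cN V=O(\jb p^{-2-m})$ for all $m\ge0$.

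\begin{result}[Dressing]\label{res:dress}
The space $e^{\lambda V/2}\ker R_k$ is the kernel of an operator of the same form as $R_k$, with new functions $\theta_k,\tilde\theta_k$. For these functions $\omega_j'=\lambda(\nu^\lambda+\cN V)_j$.
\end{result}

\begin{proof}
The operator $e^{\beta_kx/2}$ is the shift $p\mapsto p+\I\beta_k/2$. By the Paley--Wiener theorem, $R_kg=0$ means that $e^{\I\theta_k}g_{k-1}$ and $e^{\I\tilde\theta_k}g_k$ are the two boundary values of a function in the Hardy space of the strip. If the strip is a half-plane, the same description holds for its one finite edge, and the outer component is decoupled.

Let $\tilde\Psi$ be a harmonic conjugate of $\Psi_V$ in the strip. The holomorphic function $e^{\lambda(\Psi_V+\I\tilde\Psi)/2}$ and its inverse are bounded, so it preserves the Hardy space. Multiplying by $e^{\lambda V/2}$ therefore adds the boundary values of $\lambda\tilde\Psi/2$ to $\theta_k$ and $\tilde\theta_k$. The formula for $\omega_j'$ follows from $\partial_p\tilde\Psi=-\partial_y\Psi_V$.
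\end{proof}

Let $P^\pm(V)$ be the dressed projections. Their ranges are $e^{-\lambda V/2}\ran P^\pm$. Write the squared singular values of $P^+(V)P^-(V)$ as $1-e^{-\ell_i(V)}$, in decreasing order, so that $\ell_i(0)=\ell_i$.

\begin{result}[Sum rule]\label{res:sum}
Let $V\ge0$ be a potential and $\rho=\nu+\cN V$. Assume that $\inf\rho_j>0$ on every inner line $j\ne0$.
\begin{enumerate}
\item[(a)] We have $\ell_i-\lambda\max V\le\ell_i(V)\le\ell_i+\lambda\max V$ for all $i$.
\item[(b)] We have $\sum_i(1-e^{-\ell_i(V)})\le\frac\lambda{2\pi}\int(\rho_0)_-+o(\lambda)$. If also $\inf\rho_0>0$, then $\ell_1(V)\to0$.
\item[(c)] If $\ell_1<\infty$, then $\sum_i(\ell_i-\ell_i(V))\ge\lambda^2J(V)-o(\lambda^2)$. When $d^\pm=1$ and $\varphi_\lambda=\varphi$, this holds for every $\lambda\ge1$ with no error term.
\end{enumerate}
\end{result}

\begin{proof}
(a) The numbers $e^{-\ell_i}$ are the min-max values of $\operatorname{dist}(g,\ran P^+)^2/\|g\|^2$ on $\ran P^-$. Applying $e^{-\lambda V/2}$ to $g$ and to $\ran P^+$ changes this quotient by a factor between $e^{-\lambda\max V}$ and $e^{\lambda\max V}$.

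(b) Dress by $tV$, with $0\le t\le1$. On the lines $j\ne0$ the densities $(1-t)\nu_j+t\rho_j$ stay bounded below by a positive constant. By \eqref{eq:Mj} we have $R^\pm(R^\pm)^*=I-E^\pm$, where the blocks of $E^\pm$ are $M_j$ and $M_j^*$ with $j\ne0$. Lemma~\ref{lem:hankel}(ii) gives $\|E^\pm\|\to0$ uniformly in $t$. Hence
\begin{equation}\label{eq:P}
P^\pm=(R^\pm)^*(I-E^\pm)^{-1}R^\pm .
\end{equation}
The only nonzero block of $R^+(R^-)^*$ is $-M_0$. So the singular values of $P^+P^-$ are at most $1+o(1)$ times those of $M_0$. At $t=1$ the function $\omega_0/\lambda$ is a phase whose derivative tends to $\rho_0$, and parts (iii) and (ii) of Lemma~\ref{lem:hankel} give (b).

(c) By Lemma~\ref{lem:trace}, the commutator of $V_0$ with $\sigma^+(x)^{1/2}$ is trace class. Expanding the exponential in \eqref{eq:polar} then shows that $t\mapsto P^+(0)e^{-t\lambda V}P^-(0)$ is smooth in trace norm. By (a), $\ell_1(tV)<\infty$ for all $t$. Lemma~\ref{lem:proj} applies and gives
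\begin{equation}\label{eq:flow}
\frac{\rmd}{\rmd t}\sum_i\ell_i(tV)=\lambda\Tr\big[(I-P^+-P^--\Pi)V\big].
\end{equation}
Here all operators are dressed by $tV$, and $\Pi$ projects onto $\ker P^+\cap\ker P^-$.

Let $B=I-\sum_kR_k^*R_k$. We claim that
\begin{equation}\label{eq:B}
\|(I-P^+-P^--B)V\|_1=O(1),\qquad\Tr(BV)=\frac\lambda{2\pi}(V,\nu^\lambda+t\cN V),
\end{equation}
uniformly in $t$. By \eqref{eq:P}, the first bound follows from $\|E^\pm R^\pm V\|_1=O(1)$. The blocks of this operator are sums of terms $M_ja_k(\pm x)V_le^{\I\theta}$ and $M_j^*a_k(\pm x)V_le^{\I\theta}$ with $j\ne0$. We commute $V_l$ with the functions of $x$ until it meets $e^{\pm\I\omega_j}$. Each commutator is a trace class operator independent of $\lambda$. What remains is $a_{j+1}(x)V_le^{\I\omega_j}a_j(-x)$ or its adjoint, and its trace norm is $O(1)$ by Lemma~\ref{lem:hankel}(ii).

Up to unitary multipliers in $p$, the off-diagonal blocks of $BV$ are $a_k(x)a_k(-x)V_j$, which are trace class. The diagonal block on line $j$ is conjugate to
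\[
\big(f_{\beta_j}(x)-e^{-\I\omega_j}f_{\beta_{j+1}}(x)e^{\I\omega_j}\big)V_j .
\]
Its trace is $\frac1{2\pi}\int V_j\omega_j'$ by Lemma~\ref{lem:trace}. This proves \eqref{eq:B}.

It follows that $\Pi V$ is trace class, and $\Tr(\Pi V)=\Tr(\Pi V\Pi)\ge0$. We drop this term in \eqref{eq:flow} and integrate over $t$:
\[
\sum_i(\ell_i-\ell_i(V))\ge-\frac{\lambda^2}{2\pi}(V,\nu^\lambda)-\frac{\lambda^2}{4\pi}(V,\cN V)-O(\lambda).
\]
By \eqref{eq:JV} this is (c). If $d^\pm=1$, then $E^\pm=0$ and the term $O(\lambda)$ is absent.
\end{proof}

\begin{remark}
The projection $\Pi$ is the kernel of a determinantal process living on the lines. The only inequality used in (c) is that its density is nonnegative. This is the origin of the constraint $\Psi\ge0$.
\end{remark}

\subsection{The limit}

\begin{proof}[Proof of Result~\ref{res:exact}]
We may assume $\ell_1<\infty$, since otherwise the determinant is zero. Result~\ref{res:sum}(c) at $\lambda=1$ gives $-\log\Det(I-K)=\sum_i\ell_i\ge J(V)$ for every potential $V\ge0$. The supremum of the right side is $S(\infty)$ by \eqref{eq:supV}.
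\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}(2) for model weights]
Take a potential from Lemma~\ref{lem:opt} with $\mu=\infty$. All its densities $\rho_j$ are bounded below by a positive constant, so (a) and (b) give $\ell_1\le C\lambda$ for large $\lambda$.

Now let $V$ be given by Lemma~\ref{lem:opt} for some $\mu\in(0,\infty]$ and $\epsilon>0$. By (a) we have $\min(\ell_i,\lambda\mu)\ge\ell_i-\ell_i(V)$. Then (c) gives
\[
\liminf\lambda^{-2}\sum_i\min(\ell_i,\lambda\mu)\ge J(V)\ge S(\mu)-\epsilon .
\]

For the opposite bound put $N(t)=\#\{i:\ell_i>\lambda t\}$. Take $0<\mu'<\mu<t$ and the corresponding $V$. By (a), every index counted by $N(t)$ has $\ell_i(V)>\lambda(t-\mu)$. Hence (b) and Lemma~\ref{lem:opt} give
\[
\limsup\frac{N(t)}\lambda\le\frac1{2\pi}\int(\rho_0)_-\le\frac{S(\mu)-S(\mu')}{\mu-\mu'}+\epsilon .
\]
So $\limsup N(t)/\lambda$ is at most the left derivative of $S$ at $t$. Since $\Tr K=O(\lambda)$, we have $N(t)=O(\lambda)$ uniformly for $t\ge1/\lambda$, and $\int_0^{1/\lambda}N=O(1)$. For finite $\mu$, Fatou's lemma yields
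\[
\limsup\lambda^{-2}\sum_i\min(\ell_i,\lambda\mu)=\limsup\int_0^\mu\frac{N(t)}\lambda\,\rmd t\le S(\mu).
\]
The case $\mu=\infty$ follows because $\ell_1\le C\lambda$.
\end{proof}

\section{General log-concave weights}\label{sec:gen}

We now prove Result~\ref{res:main}(1) in general. Write $D(\sigma^+,\sigma^-)=-\log\Det(I-\gamma_\lambda K)$. The operator $M^*M$ is linear in $\sigma^+$ and $MM^*$ is linear in $\sigma^-$. Hence $D$ is nondecreasing and convex in each weight separately. Replacing either weight $\sigma(x)$ by $\sigma(x+\lambda t)$ is equivalent to replacing $\varphi_\lambda'$ by $\varphi'_\lambda-t$. We compare each weight with shifted model weights, and we omit the label $\pm$. Fix a small $\eta>0$, with $\eta$ less than the exponent $c$ of the weights.

\subsection{Upper bound}
Let $L$ be the largest integer $L\le\eta^{-2}$ such that $v$ is finite near $L\eta$, or $L=0$ if there is no positive one. Let $\bar v$ vanish on $\R_-$, interpolate $v$ linearly at $0,\eta,\dots,L\eta$, and be infinite beyond $L\eta$. The wall $v^\eta(x)=\eta x_++\bar v(x-\eta)$ is piecewise linear. Let $Z^\eta_\lambda$ be its function \eqref{eq:Z}. We claim that for large $\lambda$
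\begin{equation}\label{eq:major}
(1-\sigma_\lambda(x))^{-1}\le Z_\lambda^\eta(x+3\eta\lambda)\qquad\text{for all }x .
\end{equation}
For $x\le-\eta\lambda$ the left side is at most $1+2Ce^{cx}\le1+e^{\eta(x+3\eta\lambda)}$, which is enough. Let $x=\lambda\xi$ with $\xi>-\eta$. If $\xi+2\eta>L\eta$, the right side is infinite. Otherwise choose $k\eta\in(\xi+\eta,\xi+2\eta]$, so that $1\le k\le L$. For large $\lambda$,
\[
v_\lambda(\xi)\le v_\lambda(k\eta)\le v(k\eta)+\eta^2\le v^\eta(\xi+3\eta).
\]
This proves \eqref{eq:major}.

By Section~\ref{sec:PL}, $\limsup\lambda^{-2}D$ is at most the value of \eqref{eq:J} for $\varphi'-6\eta$ and the walls $v^\eta$. As $\eta\to0$ we have $v^\eta\to v$ almost everywhere. By Lemma~\ref{lem:obs}(iii) this value tends to $S(\mu)$.

If we take $L=0$, the proof of \eqref{eq:major} uses only $\sigma_\lambda\le Ce^{cx}$. So $D=O(\lambda^2)$ for any weights with fixed constants.

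\subsection{Lower bound}
Define a piecewise linear wall $v_\eta$ by
\[
v_\eta'(t)=(1-\eta)\min\{v'(t_*),1/\eta\},\qquad t_*=\min\{\eta\lceil t/\eta\rceil,1/\eta\},\qquad t>0 .
\]
Then $v_\eta\to v$ almost everywhere. The point $t_*\le t+\eta$ takes finitely many values, and convexity gives $\liminf v_\lambda'(t_*+\eta)\ge v'(t_*)>0$. For large $\lambda$ we thus have $v_\lambda'(t+2\eta)\ge v_\eta'(t)$ for all $t$. It follows that $v_\lambda(\xi)\ge v_\eta(\xi-2\eta)$ for all $\xi$.

Let $\tilde\sigma(x)$ be the model weight of $v_\eta$ evaluated at $x-4\eta\lambda$, and let $\beta_1$ be the first slope of $v_\eta$. By \eqref{eq:Z}, for large $\lambda$ we have $\tilde\sigma\le\sigma_\lambda$ on $x\ge3\eta\lambda$. On $x\le3\eta\lambda$ we have $\tilde\sigma\le Ce^{\beta_1(x-4\eta\lambda)}$. Therefore
\[
\tilde\sigma\le(1-\kappa)\sigma_\lambda+\kappa\min\{1,e^{\beta_1(x-3\eta\lambda)}\},\qquad\kappa=Ce^{-\beta_1\eta\lambda}.
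\]
Monotonicity and convexity in each weight, together with the bound $O(\lambda^2)$ above, give $D(\tilde\sigma^+,\tilde\sigma^-)\le D(\sigma^+_\lambda,\sigma^-_\lambda)+o(1)$. Hence $\liminf\lambda^{-2}D$ is at least the value of \eqref{eq:J} for $\varphi'+8\eta$ and the walls $v_\eta$. Letting $\eta\to0$ completes the proof of Result~\ref{res:main}.\qed

\section{Application to multi-critical fermions at finite temperature}\label{sec:multi}

\subsection{A closure relation for general walls}
We return to \eqref{eq:det} and take
\[
\varphi'(p)=s+\varepsilon(p),\qquad\varepsilon(p)=\sum_{k=1}^nt_kp^{2k},\qquad t_k\ge0,\quad t_n>0 .
\]
The wall $v^-$ is hard, and $v^+=v$ is any finite wall. We write $S_s$ for $S(\infty)$. The obstacle problem then reduces to $n$ scalar equations.

\begin{result}[Closure relation]\label{res:closure}
For every $s<0$ there is a series $z(w)=w+\sum_{k\ge0}m_{2k}w^{-2k-1}$, with $m_{2k}\ge0$, such that
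\begin{equation}\label{eq:closure}
X(w)=-s-[\varepsilon(z(w))]_{\rm pol},\qquad m_{2k}=\frac1{2\pi}\int_\R w^{2k}\,v'(X(w))\,\rmd w ,
\end{equation}
and such that $S_s=\int_s^0u(s')\,\rmd s'$, where $u(s)$ is the coefficient of $w^{-2}$ in $\varepsilon(z(w))$. Here $[\,\cdot\,]_{\rm pol}$ is the polynomial part at infinity, which involves only $m_0,\dots,m_{2n-2}$.
\end{result}

\begin{proof}
The function $s\mapsto S_s$ is convex and $S_0=0$. It suffices to find a solution for which $-u(s)$ is a subgradient at $s$. Assume first that $v\in C^\infty(\R)$ and $v''>0$ on $(0,\infty)$.

\emph{Step 1: the conformal map.} For nonnegative $m_{2k}$, the polynomial $X$ is even, strictly decreasing in $|w|$ and at most $-s-\varepsilon(w)$. So \eqref{eq:closure} defines a continuous map of $\R_+^n$ into a bounded part of itself, and Brouwer's theorem gives a solution. We have $X(0)>0$, since otherwise all $m_{2k}$ vanish and $X(0)=-s$. Let $b$ be the positive root of $X$ and put $g=\frac12v'(X)$. This function is smooth, even and supported in $[-b,b]$, with $g'<0$ on $(0,b)$. For $\Im w<0$,
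\[
z(w)=w+\frac1\pi\int\frac{g(t)\,\rmd t}{w-t},\qquad wz'(w)=w+\frac1\pi\int\frac{tg'(t)\,\rmd t}{w-t}.
\]
Thus the derivative of $z$ with respect to $\log w$ has negative imaginary part on a convex strip. Integrating along segments shows that $z$ is injective and that $\Re z$ has the sign of $\Re w$.

Let $\cD$ be the image of the lower half-plane, with points $z=p+\I y$. On the real axis $\Im z(w)=g(w)\ge0$. Hence $\cD$ contains $\{y<0\}$, and the rest of $\cD$ is bounded. Its boundary in $\{y>0\}$ consists of two smooth arcs meeting at $z(0)$. On $[b,\infty)$ the function $z$ is real and strictly convex.

\emph{Step 2: the candidate.} Let $v^*$ be the Legendre transform of $v$. Put $Q=v^*(2y)$ for $y\ge0$ and $Q=-2\Im\varphi(z)$ for $y\le0$. Then $\Delta Q=2\nu$ in $\Omega=\{2y<v'(\infty)\}$. Define
\[
\Psi(z(w))=Q(z(w))-2\Im\int_b^wX(t)z'(t)\,\rmd t
\]
on $\cD$, and $\Psi=0$ elsewhere. Since $(v^*)'(2g)=X$ on $(-b,b)$, the right side vanishes for real $w$. In $\cD$ we have
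\begin{equation}\label{eq:grad}
\tfrac12(\partial_y+\I\partial_p)\Psi=\begin{cases}(v^*)'(2y)-X(w),&y>0,\\-\varphi'(z)-X(w),&y<0 .\end{cases}
\end{equation}
So $\Psi$ is Lipschitz and its gradient vanishes on the two arcs. At infinity the second line is $-u(s)w^{-2}+O(w^{-4})$. Therefore $\Psi=2u(s)\Im z^{-1}+O(|z|^{-3})$ in the lower half-plane, and the Poisson formula gives
\begin{equation}\label{eq:mass}
\int\Psi(p,0)\,\rmd p=2\pi u(s).
\end{equation}

\emph{Step 3: the two inequalities.} The measure $\rho=\nu-\frac12\Delta\Psi=\frac12\Delta(Q-\Psi)$ vanishes in $\cD$. It gives no mass to the arcs, and it equals $\nu\ge0$ on the rest of $\{y>0\}$. At almost every real point outside $\cD$ its density is $X(w_1)-X(w_2)$. Here $w_1$ and $w_2$ are the preimages from above and from below, and $X(w_1)$ is replaced by $0$ if $\cD$ does not lie above the point. We have $|w_2|\ge b$, so $X(w_2)\le0$. When $w_1$ exists, $z'(w_1)<0<z'(w_2)$, and convexity gives $|w_1|<|w_2|$. In both cases the density is nonnegative. Thus $\rho\ge0$.

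By \eqref{eq:grad}, $\partial_p\Psi$ is continuous and vanishes on $\partial\cD$, on $p=0$ and at infinity. In $\cD\cap\{p>0\}$ its Laplacian is $2\varphi''(p)\delta(y)\ge0$. The maximum principle gives $\partial_p\Psi\le0$ for $p>0$. As $\Psi$ is even in $p$ and tends to $0$ at infinity, we conclude that $\Psi\ge0$.

\emph{Step 4: optimality.} For $0\le\Phi\in C_c^\infty(\Omega)$,
\[
J(\Phi)=\frac1{8\pi}\int|\nabla\Psi|^2-\frac1{8\pi}\int|\nabla(\Phi-\Psi)|^2-\frac1{2\pi}\int\Phi\,\rmd\rho .
\]
By cutting off and mollifying, the identity extends to $\Phi=\Psi$, and then the last two terms vanish. By Lemma~\ref{lem:obs}(ii), $J(\Psi)=S_s$. For fixed $\Psi$ the functional $J$ is affine in $s$, with slope $-u(s)$ by \eqref{eq:mass}. So $-u(s)$ is a subgradient.

A general finite wall is a limit of walls of the kind just treated. The corresponding moments are bounded, so they converge along a subsequence. The limit solves \eqref{eq:closure} by dominated convergence. The subgradient inequality passes to the limit by Lemma~\ref{lem:obs}(iii).
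\end{proof}

\subsection{The Fermi factor}
Let $\Res$ denote the coefficient of $w^{-1}$ at infinity.

\begin{result}[Explicit rate function]\label{res:fermi}
For $v=\beta x_+$ with $\beta<\infty$,
\begin{equation}\label{eq:rate}
S_s=\frac\beta{2\pi}\int_0^\infty\big(s+\cR(b)\big)_-^2\,\rmd b,\qquad\cR(b)=\Res\Big[\frac w{w^2-b^2}\;\varepsilon\Big(w+\frac\beta\pi\operatorname{artanh}\frac bw\Big)\Big].
\end{equation}
The function $\cR$ is a polynomial of degree $2n$ with nonnegative coefficients, and $\cR(0)=0$.
\end{result}

\begin{proof}
In \eqref{eq:closure} we have $v'(X)=\beta\one_{|w|<b}$, where $b$ is the positive root of $X$. Hence $z=w+\frac\beta\pi\operatorname{artanh}(b/w)$, and $X(b)=0$ reads $s+\cR(b)=0$. The series of $\operatorname{artanh}$ has nonnegative coefficients. So $\cR$ has the stated form and $b$ is unique. We compute
\[
\partial_bz=\frac\beta\pi\frac w{w^2-b^2},\qquad\partial_wz=1-\frac\beta\pi\frac b{w^2-b^2},\qquad\partial_b\frac w{w^2-b^2}=-\frac1b\,\partial_w\frac{w^2}{w^2-b^2}.
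\]
An integration by parts gives
\[
b\,\cR'(b)=\Res\frac{w^2\varepsilon'(z)}{w^2-b^2}=\frac\pi\beta\,\partial_b\Res\big[w\,\varepsilon(z)\big].
\]
The last residue is $u$, and it vanishes at $b=0$. Hence $u(s)=\frac\beta\pi\int_0^bt\cR'(t)\,\rmd t=\frac\beta\pi\int_0^\infty(s+\cR(t))_-\,\rmd t$. Integrating in $s$ gives \eqref{eq:rate}.
\end{proof}

Take now $\varepsilon(p)=p^{2n}$, which corresponds to the higher Airy function
\[
A(x)=\frac1\pi\int_0^\infty\cos\Big(\frac{p^{2n+1}}{2n+1}+xp\Big)\rmd p
\]
of \cite{LMS,BCT}. Then $\cR=b^{2n}+\dots+\binom{2n}n(\beta b/\pi)^n$ is homogeneous in $(b,\beta)$. The first two cases are
\[
n=1:\quad\cR=b^2+\frac{2\beta}\pi b,\qquad\qquad n=2:\quad\cR=b^4+\frac{16\beta}{3\pi}b^3+\frac{6\beta^2}{\pi^2}b^2 .
\]
By Lemma~\ref{lem:obs}(iii), the hard wall is obtained by letting $\beta\to\infty$ in \eqref{eq:rate}. This gives
\begin{equation}\label{eq:zero}
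S_s=\frac{n^2}{(n+1)(2n+1)}\binom{2n}n^{-1/n}|s|^{2+1/n},\qquad s<0,\quad\beta=\infty .
\end{equation}

\begin{result}[Lower tail at all temperatures]\label{res:tail}
Let $n\ge1$, $\beta\in(0,\infty]$ and $D_\beta(s)=-\log\Det(I-f_\beta K_s)$. Then $D_\beta(s)\ge S_s$ for all $s$. Moreover $D_\beta(s)/S_s\to1$ whenever $s\to-\infty$ and $\beta|s|\to\infty$, with $\beta$ allowed to depend on $s$.
\end{result}

\begin{proof}
The inequality is Result~\ref{res:exact}. Rescaling $p$ by $|s|^{1/2n}$ produces $\varphi'=p^{2n}-1$, $\lambda=|s|^{1+1/2n}$ and the Fermi factor with $\tilde\beta=\beta|s|^{-1/2n}$. Also $S_s/\lambda^2$ is the value of $S_{-1}$ at $\tilde\beta$. Passing to a subsequence, we may assume that $\tilde\beta$ converges in $[0,\infty]$. If the limit is positive, Result~\ref{res:main} applies.

If $\tilde\beta\to0$, then \eqref{eq:rate} gives
\begin{equation}\label{eq:hot}
S_s\sim\frac\beta{2\pi}|s|^{2+1/2n}\int_0^1(1-b^{2n})^2\,\rmd b=\frac\beta\pi\,\frac{4n^2}{(2n+1)(4n+1)}\,|s|^{2+1/2n}.
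\end{equation}
The determinant is the mean of $\prod_i(1-f_\beta(x_i))$ over the process with kernel $K_s$. The density of this process is $\varrho(x+s)$, where $\varrho(x)=\int_x^\infty A^2$. Jensen's inequality gives
\[
D_\beta(s)\le\int\big(\beta x_++e^{-\beta|x|}\big)\varrho(x+s)\,\rmd x .
\]
By the classical asymptotics of $A$, see \cite{LMS,BCT}, $\varrho$ decays exponentially at $+\infty$ and $\varrho(x)\sim|x|^{1/2n}/\pi$ at $-\infty$. The first term is therefore equivalent to \eqref{eq:hot}. The second is $O(\beta^{-1}|s|^{1/2n})$, which is smaller by a factor $(\beta|s|)^{-2}$.
\end{proof}

We add a few comments.
\begin{enumerate}
\item Formula \eqref{eq:zero} is the leading term proved in \cite{CCG}. Formula \eqref{eq:rate} describes the crossover from the exponent $2+\frac1n$ to the exponent $2+\frac1{2n}$, which takes place at $|s|\asymp\beta^{2n}$.

\item For $n=1$ and $\beta=t^{1/3}$, the determinant is a Laplace transform of $e^{H(t)}$, where $H(t)=h(0,t)+t/12$ is the droplet KPZ height \cite{ACQ}, normalized as in \cite{K}. For all $t>0$ and $\zeta\le0$ we obtain
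\[
\mathbb E\exp\big(-e^{H(t)-t\zeta}\big)\le e^{-t^2\Phi_-(\zeta)},\qquad\Phi_-(\zeta)=\frac{4\big[(1-\pi^2\zeta)^{5/2}-1\big]}{15\pi^6}+\frac{2\zeta}{3\pi^4}-\frac{\zeta^2}{2\pi^2}.
\]
Hence $\mathbb P(H(t)\le t\zeta)\le e^{1-t^2\Phi_-(\zeta)}$. The late time rate function of \cite{SMP,T} thus bounds the lower tail at every time.

\item By \cite{K,BCT}, $D_\beta''=\int q_0(t)^2f_\beta'(t)\,\rmd t$, where $q_0$ solves the $n$-th integro-differential Painlev\'e II equation. So $D_\beta$ is convex, and for fixed finite $\beta$ we may differentiate \eqref{eq:hot} once. The mass of $q_0$ to the right of $s$ is then $-D_\beta'(s)\sim\frac{2n\beta}{(2n+1)\pi}|s|^{1+1/2n}$.

\item For $n=1$, \eqref{eq:closure} reduces to $m_0=\frac1{2\pi}\int v'(-s-2m_0-w^2)\,\rmd w$, which is the saddle point equation of \cite{KL}. The use of a half-plane map and its moments for general $n$ is in the spirit of the reductions of the Benney equations \cite{GT}.
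\end{enumerate}

\section{Outlook and conclusion}

We have shown that a single variational problem governs the large gaps of totally reflecting Hankel determinants. The function $A$ enters through the derivative of its phase, and each weight through the slope of its wall. The same problem gives the thinned determinants, the eigenvalues exponentially close to one and the lower tail of the counting statistics.

Our results concern the leading order only. For the Airy kernel, and for the higher Airy kernels at zero temperature, further terms are known \cite{CCR,CCG}. It would be interesting to express them through the free boundary of \eqref{eq:J}. We have also not treated increasing weights for which $1-\sigma$ is not log-concave, apart from constant thinning, nor reflection coefficients of non-constant modulus. A concave kink of the wall would fold a strip back on itself, and the positivity used in Result~\ref{res:sum} would need a replacement.

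\appendix

\section{Additional lemmas on Hankel operators and projections}\label{app:op}

For weights $a,b$ put $M[h]=a(x)h(p)b(-x)$, and let $H(h)=\one_{x>0}\,h(p)\,\one_{x<0}$. Note that the square root of a weight is a weight. Below $\lambda\ge1$, and $a,b,\vartheta$ may depend on $\lambda$ or on other parameters, provided that the constants in the hypotheses do not.

\begin{lemma}[Hankel estimates]\label{lem:hankel}
Let $\vartheta\in C^3(\R)$ be real, with locally bounded derivatives.
\begin{enumerate}
\item[(i)] For $h\in C_c^2(\R)$ we have $\|H(h)\|_1\le C\int(|h|+|h'|+|h''|)$.
\item[(ii)] Let $h$ or $1-h$ belong to $C_c^\infty(\R)$. Assume that $\vartheta'\ge c>0$ and $|\vartheta'''|\le C\vartheta'$ on the support of $h$. Then $\|M[he^{\I\lambda\vartheta}]\|\to0$. If $h\in C_c^\infty$ or if $\vartheta$ is a phase, then also $\|M[he^{\I\lambda\vartheta}]\|_1=O(1)$.
\item[(iii)] If $\vartheta$ is a phase, then $M[e^{\I\lambda\vartheta}]$ is trace class. If moreover $\vartheta'\to\rho$ locally uniformly, then $\|M[e^{\I\lambda\vartheta}]\|_2^2\le\frac\lambda{2\pi}\int\rho_-+o(\lambda)$.
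\end{enumerate}
\end{lemma}

\begin{proof}
The operator $H(h)$ represents the form $\int hFG\,\rmd p$ on the Hardy space of the upper half-plane. Let $\tilde h$ be a bounded $C^1$ extension of $h$ and put $e=(\partial_p+\I\partial_y)\tilde h$. For rational $F,G$, Stokes' formula turns the form into $\I\iint eFG\,\rmd p\,\rmd y$. Restriction to a horizontal line has norm at most one, and evaluation at $p+\I y$ has norm $(4\pi y)^{-1/2}$. Hence
\begin{equation}\label{eq:dbar}
\|H(h)\|\le\int_0^\infty\sup_p|e|\,\rmd y,\qquad\|H(h)\|_1\le\iint\frac{|e|}{4\pi y}\,\rmd p\,\rmd y .
\end{equation}
The choice $\tilde h=(h+\I yh')\chi(y)$, with a cutoff $\chi$ equal to $1$ near $0$, gives (i).

Next write $a(x)=\int\one_{x>t}\,\rmd a(t)$ and $b(x)=\int\one_{x>t'}\,\rmd b(t')$. This represents $M[h]$ as an average of the operators $H(he^{\I\tau p})$, $\tau=t+t'$, multiplied by unitaries. The total mass is at most one, and the mass of $\{\tau<-T\}$ is exponentially small in $T$.

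For (ii) put $\omega=\lambda\vartheta+\tau p$, and extend $he^{\I\omega}$ by
\[
(h+\I yh')\exp\big(\I\omega-y\omega'-\tfrac\I2y^2\omega''\big).
\]
For this extension $|e|=|yh''-\frac12y^2\omega'''(h+\I yh')|\,e^{-y\omega'}$. If $\omega'\ge\lambda\vartheta'/2$ on the support of $h$, then \eqref{eq:dbar} gives
\begin{equation}\label{eq:good}
\|H(he^{\I\omega})\|\le\frac C{\lambda^2},\qquad\|H(he^{\I\omega})\|_1\le\frac C\lambda\int\Big(|h''|+(|h|+|h'|)\frac{|\vartheta'''|}{\vartheta'^2}\Big)\rmd p .
\end{equation}
The integral is finite if $h\in C_c^\infty$ or if $\vartheta$ is a phase. This covers $\tau\ge-c\lambda/2$.

For smaller $\tau$ we only need bounds which are polynomial in $\lambda$ and $\tau$. The operator norm is at most $\sup|h|$. If $h\in C_c^\infty$, (i) bounds the trace norm. If $\vartheta$ is a phase, split $h$ smoothly at $|p|\asymp C\jb\tau^{1/\alpha}$. The outer part obeys \eqref{eq:good}. The inner part is bounded by (i), because \eqref{eq:phase} forces $\vartheta'$ and $\vartheta''$ to grow at most polynomially. This proves (ii).

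For (iii) take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $\{\vartheta'\le1\}$. By (ii), the part $1-\chi$ has bounded trace norm. The part $\chi$ is trace class: for $\tau\le0$ we use (i), and for $\tau>0$ the operator $H(he^{\I\tau p})$ is unitarily equivalent to a compression of $H(h)$. Since $\int a(x)^2b(\xi-x)^2\,\rmd x\le\xi_++C$, Plancherel's formula gives
\[
\|M[\chi e^{\I\lambda\vartheta}]\|_2^2\le\frac\lambda{2\pi}\big(\chi,(\lambda^{-1}x-\vartheta')_+\,\chi\big)_{L^2(\rmd p)}+C .
\]
The operators $\lambda^{-1}x-\vartheta'$ converge to $-\rho$ on the core $C_c^\infty$, hence in the strong resolvent sense. The spectral measures of $\chi$ have bounded second moments. So the scalar product tends to $\int\chi^2\rho_-$.
\end{proof}

\begin{lemma}[Local traces]\label{lem:trace}
Let $V\in C_c^\infty(\R)$. If $f$ is bounded and decays exponentially, then $f(x)V(p)$ and the commutators $[\one_{\pm x>0}+f(x),V(p)]$ are trace class. For real $\omega\in C^3$ and $\beta,\beta'\in(0,\infty]$, the operator $(f_\beta(x)-e^{-\I\omega}f_{\beta'}(x)e^{\I\omega})V$ is trace class, with trace $\frac1{2\pi}\int V\omega'$.
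\end{lemma}

\begin{proof}
The Birman--Solomyak theorem \cite[Theorem 4.5]{S} states that $f(x)V(p)$ is trace class when the $L^2$ norms of $f$ and of $V$ on the intervals $[k,k+1]$ are summable. The commutator $[\one_{x>0},h]=H(h)-H(\bar h)^*$ is trace class for $h\in C_c^2$ by Lemma~\ref{lem:hankel}(i). This proves the first claim.

For $\beta=\beta'=\infty$, the last operator is $[\one_{x>0},V]-e^{-\I\omega}[\one_{x>0},e^{\I\omega}V]$. It has the continuous kernel
\[
\frac{1-e^{\I\omega(p')-\I\omega(p)}}{2\pi\I(p-p')}\,V(p').
\]
The trace of a trace class operator with continuous kernel is the integral of its diagonal \cite{Br}, which is $\frac1{2\pi}\int V\omega'$. In general $f_\beta-\one_{x>0}$ is odd and decays exponentially. It contributes a trace class term whose kernel vanishes on the diagonal.
\end{proof}

\begin{lemma}[Two projections]\label{lem:proj}
Let $P,Q$ be orthogonal projections and let $V$ be bounded and self-adjoint. Let $P_t,Q_t$ project onto $e^{-tV/2}\ran P$ and $e^{-tV/2}\ran Q$, and let $\Pi_t$ project onto $\ker P_t\cap\ker Q_t$. Assume that $Pe^{-tV}Q$ is $C^1$ in trace norm and that $\|P_tQ_t\|<1$. Then $\Pi_t-I+P_t+Q_t$ is trace class and
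\[
\frac\rmd{\rmd t}\log\Det(I-P_tQ_t)=\Tr\big[(\Pi_t-I+P_t+Q_t)V\big].
\]
\end{lemma}

\begin{proof}
Write $P^\perp=I-P$. We have $P_t=e^{-tV/2}P(Pe^{-tV}P+P^\perp)^{-1}Pe^{-tV/2}$, and similarly for $Q_t$. So $P_tQ_t$ is $C^1$ in trace norm and $P_tVQ_t$ is trace class. We drop the index $t$. Then $\dot P=-\frac12(P^\perp VP+PVP^\perp)$, and the same holds for $Q$. With $Y=(I-PQ)^{-1}$, cyclicity of the trace gives
\[
-\Tr Y(\dot PQ+P\dot Q)=\tfrac12\Tr\big[(PQYP^\perp+P^\perp QYP+QYPQ^\perp+Q^\perp YPQ)V\big].
\]
Expanding $Y$ shows that half of the inner bracket equals
\[
\Sigma=PQ+QP-PQP-QPQ+PQPQ+QPQP-\cdots ,
\]
a series which converges in trace norm. The operator $I-P-Q+\Sigma$ is self-adjoint. It is annihilated by $P$ and $Q$, by telescoping, and it is the identity on $\ker P\cap\ker Q$. Hence it equals $\Pi$.
\end{proof}

\section{Properties of the obstacle problem}\label{app:obs}

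Put $h^\pm=\frac12(v^\pm)'(\infty)$ and $\Omega=\R\times(-h^-,h^+)$. Let $\mathcal A$ be the set of $\Psi\ge0$ with $\nabla\Psi\in L^2(\R^2)$. Such functions have traces on horizontal lines, which depend continuously on $y$ in $L^2_{\rm loc}$. Let $\bar\nu$ be the measure $\nu$ with $\varphi'$ replaced by $\jb{\varphi'}$. The next lemma uses only that $\varphi'$ is continuous and tends to $+\infty$.

\begin{lemma}\label{lem:obs}
\begin{enumerate}
\item[(i)] On $\mathcal A$ we have $J(\Psi)\le C-c\int|\nabla\Psi|^2-c\int\Psi\,\rmd\bar\nu$, with constants independent of the walls.
\item[(ii)] The supremum in \eqref{eq:J} is the same over $\mathcal A$, over $C_c^\infty(\R^2)$ and over $C_c^\infty(\Omega)$. The function $S$ is finite, nondecreasing, concave and continuous on $[0,\infty]$.
\item[(iii)] If the walls $v_n^\pm$ tend to $v^\pm$ almost everywhere and $s_n\to0$, then the values of $S(\mu)$ for $(\varphi'+s_n,v_n^\pm)$ tend to the value for $(\varphi',v^\pm)$.
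\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\varphi'-\frac12\jb{\varphi'}$ is at least $1$ outside a bounded interval $I_0$, and at least $-C_0$ on it. Take a disjoint interval $I_1$ of length $C_0|I_0|$. By the trace and Poincar\'e inequalities, the means of $\Psi(\cdot,0)$ over $I_0$ and $I_1$ differ by at most $C\|\nabla\Psi\|_{L^2}$. Hence $\int\Psi(p,0)(\varphi'-\frac12\jb{\varphi'})\,\rmd p\ge-C\|\nabla\Psi\|_{L^2}$, which gives (i).

(ii) Let $\Psi\in\mathcal A$ with $\Psi\le\mu$ and $J(\Psi)>-\infty$. If $h^+<\infty$, then $\frac12(v^+)'(x)\to h^+$, and continuity of the traces forces $\Psi=0$ on $y=h^+$. The same holds at $-h^-$. Setting $\Psi=0$ outside $\Omega$ therefore does not decrease $J$.

We now truncate $\Psi$ at a large height. Next we multiply it by a logarithmic cutoff at infinity, whose Dirichlet energy tends to zero. Then we multiply by a cutoff vanishing near $\partial\Omega$, whose effect on the energy tends to zero by Hardy's inequality. In these three steps the function decreases, so $\int\Psi\,\rmd\nu$ converges by dominated convergence. Finally we mollify, using that $\nu$ is locally finite in $\Omega$. This proves the first claim.

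Concavity of $S$ follows from that of $J$. Continuity at $0$ follows from $S(\mu)\le\frac\mu{2\pi}\int(\varphi')_-$. Continuity at $\infty$ holds because test functions are bounded.

(iii) By convexity, $(v_n^\pm)'\to(v^\pm)'$ almost everywhere in $[0,\infty]$. For $\Psi\in C_c^\infty(\Omega)$ the integrals over $x$ are then confined to a fixed bounded set, and $J_n(\Psi)\to J(\Psi)$. This gives the lower bound.

Conversely, almost maximizers $\Psi_n$ are bounded in $H^1_{\rm loc}$ by (i), whose constants are uniform in $n$. Along a subsequence they converge weakly to some $\Psi\in\mathcal A$ with $\Psi\le\mu$. Their traces converge in $L^2_{\rm loc}$, locally uniformly in $y$. Fatou's lemma and lower semicontinuity of the energy give $\limsup J_n(\Psi_n)\le J(\Psi)\le S(\mu)$.
\end{proof}

For piecewise linear walls, part (ii) and the Dirichlet principle give
\begin{equation}\label{eq:supV}
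S(\mu)=\sup\{J(V):V\text{ a potential},\ 0\le V\le\mu\}.
\end{equation}

\begin{lemma}[Almost optimal potentials]\label{lem:opt}
Let the walls be piecewise linear, and let $0<\mu'<\mu\le\infty$ and $\epsilon>0$. There is a potential $0\le V\le\mu$ with $J(V)\ge S(\mu)-\epsilon$ such that $\rho=\nu+\cN V$ satisfies $\inf\rho_j>0$ on every inner line $j\ne0$, and
\[
\inf\rho_0>0\quad\text{if }\mu=\infty,\qquad\qquad\frac1{2\pi}\int(\rho_0)_-\le\frac{S(\mu)-S(\mu')}{\mu-\mu'}+\epsilon\quad\text{if }\mu<\infty .
\]
\end{lemma}

\begin{proof}
For small $\delta>0$, replace the inner densities by $\nu^\delta_j=\nu_j-\delta\jb{\nu_j}$. These remain positive for $j\ne0$. Denote the new functional and supremum by $J^\delta$ and $S^\delta$. By Lemma~\ref{lem:obs}(i), every potential $W\ge0$ with $J^\delta(W)\ge-1$ satisfies $(W,\cN W)+(W,\jb\nu)\le C$, uniformly in $\delta$. In particular $S\le S^\delta\le S+C\delta$.

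By \eqref{eq:phase} we can choose an even mollifier $\kappa\ge0$ with $|\kappa*\nu-\nu|\le\delta\jb\nu/4$ and $\kappa*\jb\nu\ge3\jb\nu/4$. For small $t>0$, choose a potential $0\le W\le\mu$ with $J^\delta(W)\ge S^\delta(\mu)-t^2$, and put $V=\kappa*W$. Mollification does not increase the energy, so
\begin{equation}\label{eq:moll}
J(V)\ge S(\mu)-t^2-C\delta,\qquad\rho\ge\kappa*(\nu^\delta+\cN W)+\delta/2 .
\end{equation}
For every potential $T$,
\begin{equation}\label{eq:var}
-\frac1{2\pi}(T,\nu^\delta+\cN W)=\frac{J^\delta(W+tT)-J^\delta(W)}t+\frac t{4\pi}(T,\cN T).
\end{equation}

Let $T$ be a translate of $\kappa$ on one inner line $j$, with $j\ne0$ if $\mu<\infty$. Truncating $\Psi_{W+tT}$ at height $\mu$ leaves line $0$ unchanged and does not decrease $J^\delta$. Hence $J^\delta(W+tT)\le S^\delta(\mu)$, and \eqref{eq:var} is at most $C_\kappa t$. By \eqref{eq:moll} we get $\rho_j\ge\delta/2-C_\kappa t$.

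Let now $\mu<\infty$. The Cauchy--Schwarz inequality for $\cN$ gives $|\cN V|\le C_\kappa$. So $E=\{\rho_0<0\}$ lies in a bounded set independent of $t$. Take $T=\kappa*\one_E$ on line $0$. Then $(T,\cN T)\le C_\kappa$ and $W+tT\le\mu+t$. By \eqref{eq:moll}, \eqref{eq:var} and concavity,
\[
\frac1{2\pi}\int(\rho_0)_-\le\frac{S^\delta(\mu+t)-S^\delta(\mu)}t+C_\kappa t\le\frac{S(\mu)+C\delta-S(\mu')}{\mu-\mu'}+C_\kappa t .
\]
It remains to choose first $\delta$, and then $t$, small enough.
\end{proof}

\end{document}
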